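\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restated}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\REF}{\mathrm{REF}^{F}_{s,t}}
\newcommand{\lab}[2]{\langle #1 : #2\rangle}
\newcommand{\ptr}[3]{\langle #1 \to_{#2} #3\rangle}

\title{A Short Proof of the Resolution Lower Bound\\
for Refutation Statements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garl\'{\i}k proved that, for every unsatisfiable CNF $F$, Resolution needs
exponential length to refute the statement that $F$ has a resolution
refutation of $s$ levels of $t$ clauses. We give a short, self-contained
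proof. The random restriction and the adversary are both built by repeating
one operation, which writes down a single inference of the full binary tree
refutation of $F$. The argument also strengthens the bound to
$2^{\Omega(t/r)}$, where $r$ is the number of clauses of $F$.
\end{abstract}

\section{Introduction}

A \emph{refutation statement} is a CNF whose satisfying assignments describe
the refutations, of a prescribed size, of a fixed formula $F$. To refute it
is to prove a lower bound for $F$, so its complexity measures how well a
proof system can reason about lengths of proofs. Such statements appear in
the work of Pudl\'ak \cite{Pud03} and of Atserias and Bonet \cite{AB} on
reflection principles and automatizability.

Atserias and M\"uller \cite{AM} used refutation statements to show that
automating Resolution is NP-hard. For unsatisfiable $F$ they proved a width
lower bound for the plain statement and a length lower bound for a
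relativized one, in which extra variables can switch lines off.
Garl\'{\i}k \cite{Gar} then proved a length lower bound for the plain
statement, encoded in unary. The difficulty in this case is that no line can
be switched off. Whatever a random restriction says about a line has to stay
consistent with all that the adversary says later.

De Rezende et al.\ \cite{dR} simplified the argument of \cite{AM} by a
reduction from a weak pigeonhole principle, and Arteche et al.\ \cite{PAP}
made it algorithmic. The length bounds in these two arguments concern lifted
or relativized statements. A recent preprint \cite{WPHP} studies refutation
statements in connection with the weak pigeonhole principle, and notes that
its results apply also to the plain unary encoding. We have seen only an
excerpt of it, so our detailed comparisons are with \cite{Gar}.

\subsection{Results in This Paper}

We reprove the main theorem of \cite{Gar}. The formula $\REF$, defined in
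Section~\ref{sec:formula}, says that $F$ has a resolution refutation of $s$
levels of $t$ clauses.

\begin{theorem}[Garl\'{\i}k]\label{thm:garlik}
For every $\epsilon>0$ there are $\delta>0$ and $t_0$ with the following
property. Let $F$ be an unsatisfiable CNF with $r$ clauses in $n$ variables,
and suppose that $t\ge s\ge n+1$, $r\ge n\ge2$, $t\ge r^{3+\epsilon}$ and
$t\ge t_0$. Then every resolution refutation of $\REF$ has length greater
than $2^{t^\delta}$.
\end{theorem}

What the proof gives is the following stronger statement.

\begin{theorem}\label{thm:main}
Let $F$ be an unsatisfiable CNF with $r$ clauses in $n\ge1$ variables, and
let $s\ge n+1$ and $t\ge30$. Then every resolution refutation of $\REF$ has
length at least $\exp\bigl(\frac{t}{3600(r+2)}\bigr)$.
\end{theorem}

Under the hypotheses of Theorem~\ref{thm:garlik} we have
$r+2\le 2r\le 2t^{1/3}$, so this bound is at least $\exp(t^{2/3}/7200)$.
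Hence Theorem~\ref{thm:garlik} holds with $\delta=1/2$ and $t_0=7200^6$,
whatever $\epsilon$ is. The parameters chosen in \cite{Gar} give
$\delta<2/15$. Theorem~\ref{thm:main} also allows the hypothesis
$t\ge r^{3+\epsilon}$ to be weakened to $t\ge r^{1+\epsilon}$, with any
$\delta<\epsilon/(1+\epsilon)$.

The proof uses no outside result, but it owes several ideas to earlier work.
The plan of satisfying all wide clauses by a restriction, built in small
steps, is that of Beame and Pitassi \cite{BP}, following Haken \cite{Hak}.
For adversary arguments see Pudl\'ak \cite{Pud00}. Our adversary answers
according to the full binary tree refutation of $F$, as in the width bound
of \cite{AM}. From \cite{Gar} we take the threshold $t/2$ for unary pointers
and the form of the adversary's invariant, which leaves a clause unsatisfied
without having to falsify all of it.

The simplification comes from drawing the restriction from the adversary's
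own moves. It is then consistent by construction, and a single notion of
width is enough. Remark~\ref{rem:compare} lists the parts of the original
proof that this removes.

\subsection{Outline of the Paper}

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:formula} recalls
the formula. Section~\ref{sec:proof} contains the whole proof of
Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, and $x^1=x$, $x^0=\neg x$ for a variable $x$.
Clauses are sets of literals. A partial assignment \emph{satisfies} a clause
if it makes one of its literals true. Two partial assignments are
\emph{compatible} if they agree wherever both are defined.

The clauses of a CNF $G$ are called its \emph{axioms}. A \emph{resolution
refutation} of $G$ is a sequence of clauses in the variables of $G$, ending
with the empty clause, in which every clause $E$ either contains an axiom or
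is \emph{obtained by resolving} two earlier clauses $E_0,E_1$ on a variable
$Q$. The latter means that $Q^b\in E_b\subseteq E\cup\{Q^b\}$ for both
$b\in\{0,1\}$. The \emph{length} of the refutation is its number of clauses.

\section{The Refutation Statement for $s$ Levels of $t$ Clauses}
\label{sec:formula}

Let $F$ have clauses $C_1,\dots,C_r$ and variables $x_1,\dots,x_n$. A
\emph{node} is a pair $u=(i,j)\in[s]\times[t]$, and $i$ is its \emph{level}.
Each node is meant to hold a clause. On level~$1$ this clause contains a
clause of $F$, and on level $i>1$ it is obtained by resolving two clauses
held on level $i-1$. The \emph{variables of} a node $u$ on level $i$ are the
following, where $\ell\in[n]$, $m\in[r]$ and $b\in\{0,1\}$.
\begin{itemize}
\item $D(u,\ell,b)$: the clause at $u$ contains $x_\ell^b$.
\item $I(u,m)$, if $i=1$: the clause at $u$ is a weakening of $C_m$.
\item $V(u,\ell)$, if $i>1$: the variable resolved on at $u$ is $x_\ell$.
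\item $P_b(u,v)$, if $i>1$, for each $v$ on level $i-1$: the premise of $u$
that supplies the resolved variable with sign $b$ is at $v$. We call these
\emph{pointer variables}.
\end{itemize}
The axioms of $\REF$ are the following clauses, for all indices for which the
variables exist:
\begin{align}
&\neg I(u,m)\lor D(u,\ell,b)
  &&\text{if } x_\ell^b\in C_m, \label{ax:init}\\
&\neg D(u,\ell,1)\lor\neg D(u,\ell,0), \label{ax:taut}\\
&\neg P_b(u,v)\lor\neg V(u,\ell)\lor D(v,\ell,b), \label{ax:cut}\\
&\neg P_b(u,v)\lor\neg V(u,\ell)\lor\neg D(v,\ell',b')\lor D(u,\ell',b')
  &&\text{if } (\ell',b')\ne(\ell,b), \label{ax:keep}\\
&\neg D(u,\ell,b)
  &&\text{if } u=(s,t), \label{ax:empty}
\end{align}
and, for each of the sets of variables $Y=I(u,\cdot)$, $V(u,\cdot)$,
$P_0(u,\cdot)$, $P_1(u,\cdot)$,
\begin{equation}\label{ax:func}
\bigvee_{y\in Y}y
\qquad\text{and}\qquad
\neg y\lor\neg y'\quad\text{for distinct } y,y'\in Y.
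\end{equation}
These are exactly the fifteen groups of clauses of \cite{Gar}, where $P_1$
and $P_0$ are called $L$ and $R$.

\section{A Lower Bound on Lengths of Refutations of $\REF$}
\label{sec:proof}

\begin{restated}
Let $F$ be an unsatisfiable CNF with $r$ clauses in $n\ge1$ variables, and
let $s\ge n+1$ and $t\ge30$. Then every resolution refutation of $\REF$ has
length at least $\exp\bigl(\frac{t}{3600(r+2)}\bigr)$.
\end{restated}

Fix such $F,s,t$ and put $q=\lfloor t/30\rfloor$, so that
$t/60\le q\le t/30$.

We first say which clauses we shall write at the nodes. Let
$k_i=\min\{s-i,n\}$. A \emph{label} for level $i$ is a clause consisting of
one literal of each of $x_1,\dots,x_{k_i}$. The only label for level $s$ is
the empty clause. A label $A$ for level~$1$ involves all $n$ variables. The
assignment that falsifies $A$ falsifies some clause of $F$, so we can fix
$m(A)\in[r]$ with $C_{m(A)}\subseteq A$. Finally, if $A$ is a label for level
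$i>1$ and $\ell=k_{i-1}$, put
$A_b=(A\setminus\{x_\ell^{1-b}\})\cup\{x_\ell^b\}$ for $b\in\{0,1\}$. Then
$A_b$ is a label for level $i-1$, and
\begin{equation}\label{eq:premise}
x_\ell^b\in A_b\subseteq A\cup\{x_\ell^b\}.
\end{equation}

For a node $u$ on level $i$ we use two kinds of partial assignment.
\begin{itemize}
\item For a label $A$ for level $i$, the assignment $\lab uA$ sets all
non-pointer variables of $u$. It makes $D(u,\ell,b)$ true iff
$x_\ell^b\in A$, $I(u,m)$ true iff $m=m(A)$, and $V(u,\ell)$ true iff
$\ell=k_{i-1}$.
\item For a node $v$ on level $i-1$, the assignment $\ptr ubv$ makes
$P_b(u,v)$ true and the rest of $P_b(u,\cdot)$ false.
\end{itemize}

\begin{definition}
A \emph{tile at} a node $u$ on level~$1$ is an assignment $\lab uA$. A
\emph{tile at} a node $u$ on level $i>1$ is an assignment
\[
\lab uA\;\cup\;\ptr u0{v_0}\cup\lab{v_0}{A_0}
       \;\cup\;\ptr u1{v_1}\cup\lab{v_1}{A_1},
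\]
where $v_0,v_1$ are distinct nodes on level $i-1$. The level of the tile is
that of $u$. A \emph{tiling} is a set of pairwise compatible tiles; as an
assignment, it stands for their union. A node is \emph{free} in a tiling if
none of its variables is assigned.
\end{definition}

A tile at $u$ assigns all variables of $u$, and no pointer variable of any
other node. If a tiling has at most $c$ tiles on each level, then all but at
most $3c$ nodes of each level are free.

\begin{definition}
A node $u$ is \emph{heavy} in a clause $E$ if
\begin{itemize}
\item[(a)] $\lab uA$ satisfies $E$ for some label $A$, or
\item[(b)] for some $b$, there are at least $t/2$ nodes $v$ such that
$\ptr ubv$ satisfies $E$.
\end{itemize}
The clause $E$ is \emph{wide} if some level has at least $4q$ nodes that are
heavy in $E$.
\end{definition}

Whether $u$ is heavy depends only on the literals of $E$ in the variables of
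$u$, and adding literals to $E$ keeps heavy nodes heavy.

\begin{lemma}\label{lem:random}
There is a random tiling $\rho$, with $q$ tiles on each level, such that for
every wide clause $E$,
\[
\Pr[\rho\text{ does not satisfy }E]\le
\exp\Bigl(-\frac{q^2}{t(r+2)}\Bigr).
\]
\end{lemma}

\begin{proof}
For each level fix a set of at most $r+2$ \emph{test labels}: the
all-positive label, the all-negative label and, on level~$1$, one label for
each value taken by $m(\cdot)$. If a literal is made true by some $\lab uA$,
then $A$ can be taken to be a test label. Indeed, the first two test labels
give each $D$-variable all its possible values, the $V$-variables do not
depend on $A$, and the $I$-variables depend only on $m(A)$.

Start with no tiles, and for each level $i$ in turn perform $q$ rounds. In a
round choose, uniformly and independently, a free node $u$ on level $i$, a
test label $A$ for level $i$ and, if $i>1$, an ordered pair $(v_0,v_1)$ of
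distinct free nodes on level $i-1$. Add the resulting tile. It touches only
free nodes, so it is compatible with the earlier tiles. At all times, all but
at most $3q\le t/10$ nodes of each level are free, so the choices can be
made.

Let level $i$ have at least $4q$ nodes heavy in $E$. Consider a round for
this level, and condition on all earlier rounds. At least $q$ of these heavy
nodes are free, so $u$ is heavy with probability at least $q/t$. Fix a heavy
$u$. In case (a), $\lab uA$ satisfies $E$ with probability at least
$1/(r+2)$. In case (b), since $v_b$ is uniform among the free nodes of its
level, $\ptr ub{v_b}$ satisfies $E$ with probability at least
$(t/2-3q)/t\ge 2/5>1/(r+2)$. Thus all $q$ rounds fail to satisfy $E$ with
probability at most
\[
\Bigl(1-\frac{q}{t(r+2)}\Bigr)^{q}
\le\exp\Bigl(-\frac{q^2}{t(r+2)}\Bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:axioms}
For every axiom $K$ of $\REF$ there is a node $u$, heavy in $K$, such that
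every tile at $u$ satisfies $K$.
\end{lemma}

\begin{proof}
Take the node called $u$ in \eqref{ax:init}--\eqref{ax:func}. If $K$ has no
pointer variable, then every $\lab uA$ satisfies $K$, by the definition of
labels and of $m(A)$. If $K$ is in \eqref{ax:func} with $Y=P_b(u,\cdot)$,
then every $\ptr ubv$ satisfies $K$. Finally let $K$ be \eqref{ax:cut} or
\eqref{ax:keep}. Its literal $\neg P_b(u,v)$ makes $u$ heavy, as
$t-1\ge t/2$. A tile at $u$ makes one of the first two literals of $K$ true
unless $v=v_b$ and $\ell=k_{i-1}$, where $i$ is the level of $u$. In that
case it satisfies $K$ by \eqref{eq:premise}.
\end{proof}

\begin{lemma}\label{lem:adversary}
Let $\rho$ be a tiling with $q$ tiles on each level. Every resolution
refutation $\Pi$ of $\REF$ contains a wide clause that $\rho$ does not
satisfy.
\end{lemma}

\begin{proof}
Say that a tiling $\sigma\supseteq\rho$ \emph{defeats} a clause $E$ if it
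does not satisfy $E$ and has a tile at every node heavy in $E$. The empty
clause is defeated by $\rho$. Let $E$ be the first clause of $\Pi$ that is
defeated by some $\sigma$. Then $\rho$ does not satisfy $E$, and we claim
that $E$ is wide.

Suppose not. Keep in $\sigma$ only the tiles of $\rho$ and one tile at each
node heavy in $E$. Then $\sigma$ still defeats $E$, and it has at most $5q-1$
tiles on each level. So each level has at least $t-3(5q-1)\ge t/2+3$ free
nodes.

By Lemma~\ref{lem:axioms}, a defeated clause contains no axiom. Hence $E$ is
obtained by resolving earlier clauses $E_0,E_1$ on a variable $Q$ of some
node $u$. We find a tiling $\tau\supseteq\sigma$ that has a tile at $u$ and
does not satisfy $E$.

If $\sigma$ has a tile at $u$, take $\tau=\sigma$. Otherwise $u$ is not heavy
in $E$, and its pointer variables are unassigned. Let $A$ be the label that
$\sigma$ gives to $u$, or any label if $u$ is free. If $u$ is on a level
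$i>1$, choose distinct free nodes $v_0,v_1$ on level $i-1$ such that neither
$\ptr u0{v_0}$ nor $\ptr u1{v_1}$ satisfies $E$. This is possible because,
for each $b$, fewer than $t/2$ of the at least $t/2+3$ free nodes are
excluded. The resulting tile at $u$ is compatible with $\sigma$; add it to
get $\tau$. Free nodes have no tile, so they are not heavy in $E$. Therefore
none of $\lab uA$, $\lab{v_0}{A_0}$, $\lab{v_1}{A_1}$ satisfies $E$, and
$\tau$ does not satisfy $E$.

Now $\tau$ assigns $Q$; say it makes $Q^b$ false. Since
$E_b\subseteq E\cup\{Q^b\}$, the tiling $\tau$ does not satisfy $E_b$, and
every node heavy in $E_b$ is heavy in $E$ or equal to $u$. So $\tau$ defeats
$E_b$, contrary to the choice of $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Pi$ be a refutation of length $N$, and draw $\rho$ as in
Lemma~\ref{lem:random}. By Lemma~\ref{lem:adversary}, every outcome leaves
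some wide clause of $\Pi$ unsatisfied. The union bound and $q\ge t/60$ give
\[
1\le N\exp\Bigl(-\frac{q^2}{t(r+2)}\Bigr)
 \le N\exp\Bigl(-\frac{t}{3600(r+2)}\Bigr).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:compare}
The restriction in \cite{Gar} chooses clauses, initial clauses, resolved
variables and pointers in four separate experiments, whose outcomes may
conflict. That proof therefore needs concentration bounds (Lemma~10 there),
an enumeration of forbidden patterns (Lemma~12), and a completion of the
restriction to an assignment obeying nine conditions (Definition~15 and
Lemma~17). The forbidden patterns are also what forces the restriction to be
sparse, which leads to the hypothesis $t\ge r^{3+\epsilon}$. Tiles placed on
free nodes cannot conflict, so none of these steps is needed here, and $\rho$
can occupy a constant fraction of every level.

Further, for us the resolved variable is determined by the level, and the
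initial clause by the label. Condition (a) then lets every free node accept
every label without satisfying the current clause. This is why one width
condition replaces the seven of Lemma~14 in \cite{Gar}, and why the adversary
answers in the same way whatever kind of variable $Q$ is.
\end{remark}

\end{document}
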